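\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title{On analytic structure in projective hulls of quasi-analytic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\gamma$ be a closed curve in the complex projective plane. Its {\it projective hull} $\widehat\gamma$ is the spectrum of the graded algebra of polynomials on $\gamma$. If $\gamma$ is real analytic and stable, then $\widehat\gamma\setminus\gamma$ is a complex curve, by a theorem of Harvey, Lawson and Wermer. Harvey and Lawson suggested that this may persist for smooth curves that are pluripolar or quasi-analytic.

We show that it does not. Every Denjoy--Carleman class larger than the analytic class contains a stable pluripolar curve whose hull is larger than the curve and contains no holomorphic disc. For graphs over the circle we also find the exact rate of polynomial approximation that forces analytic structure in a nontrivial hull. It is given by Bernstein's quasi-analyticity condition.
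\end{abstract}

\subsubsection*{0.\,\,Introduction}

\noindent$\bullet$\,\,\,Let $K\subset\PP^2$ be compact. For a form $F$ of degree $d$ on $\C^3$ and a point $y=[Z]$, put $\|F(y)\|=|F(Z)|/|Z|^d$. The {\it projective hull} $\widehat K$, introduced by F.R.Harvey and H.B.Lawson \cite{HL1}, consists of the points $y$ that admit a constant $C$ with
\begin{equation}\label{hull}
\|F(y)\|\leqslant C^{\,d}\max_K\|F\|\qquad\text{for all } d \text{ and } F.
\end{equation}
The set $K$ is {\it stable} if one constant serves all $y\in\widehat K$. The hull is the spectrum of the graded algebra of polynomials on $K$, just as the polynomial hull is the Gelfand spectrum of the ungraded one. We ask when the hull of a closed curve carries analytic structure.

In affine space very little regularity is needed. The polynomial hull of a closed curve is obtained by attaching a complex curve, possibly empty. This is due to J.Wermer \cite{W1} for real analytic curves and to G.Stolzenberg \cite{Sto} for $C^1$ curves.

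The projective version was proved by Harvey, Lawson and Wermer \cite{HLW}: {\it if $\gamma$ is real analytic and stable, then $\widehat\gamma\setminus\gamma$ is empty or is a one-dimensional analytic subvariety of the complement of $\gamma$.} Smoothness alone is not enough. A compact set that is not pluripolar has the whole plane as its hull \cite{HL1}, and K.Diederich and J.E.Forn{\ae}ss \cite{DF} found a smooth curve of this kind.
\smallskip

\noindent$\bullet$\,\,\,In \cite[\S 2]{HL2}, Harvey and Lawson raised the possibility that this is the only obstacle: the conclusion ``may hold for smooth curves which are pluripolar or, say, quasi-analytic''. Graphs of quasi-analytic functions are indeed pluripolar, by a theorem of D.Coman, N.Levenberg and E.Poletsky \cite{CLP}. This is true for both classical notions of quasi-analyticity, that of Denjoy--Carleman and that of Bernstein.

The closest earlier result known to us is an example of Lawson and Wermer \cite{LW}. Their curve is real analytic except at one point, and its hull is not closed. However, the curve is not stable, and its hull is a complex curve up to two points. So the example leaves open both the stable case and the existence of analytic structure.

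We answer the question in the negative, for stable curves in any non-analytic Denjoy--Carleman class. We also show that, for graphs, analytic structure is guaranteed exactly by Bernstein's condition.
\smallskip

\noindent$\bullet$\,\,\,A similar point of view appears in the paper \cite{BK} by M.I.Belishev and D.V.Korikov on impedance tomography. There a surface is built as the spectrum of an algebra of functions on a curve. The argument principle bounds the number of characters over each value of a boundary function, and the Bishop--Aupetit--Wermer theorem turns this bound into analytic structure.

In a projective spectrum the characters have different sizes, and they can be counted size by size. Bernstein's condition leaves at most one large character over each point near the circle, and this yields analytic structure. Without the condition, the number of characters can be doubled infinitely often while all of them remain large. The argument principle then excludes holomorphic discs.

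Several devices come from elsewhere. Destroying discs by repeated square roots is Wermer's idea \cite{W2}, and Levenberg \cite{Lev} made such sets pluripolar. A graph that runs along many complex lines is in the spirit of \cite{DF}. The test polynomials of the third section are those of \cite{CLP}, the subharmonicity of a maximum over fibres is classical (see \cite{AW}), and fine neighbourhoods were used for pluripolar hulls in \cite{EJ}. The main new step is to lead a real analytic curve through the necks between the sheets so that the constant in (\ref{hull}) does not grow with their number.
\smallskip

\noindent$\bullet$\,\,\,The first section contains the statements. The counterexample, which gives the necessity of Bernstein's condition, is built in the second. Sufficiency is proved in the third, where the required facts on uniform algebras are recalled.

\subsubsection*{1.\,\,Main result}

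\noindent$\bullet$\,\,\,We use the affine coordinates $z=Z_1/Z_0$, $w=Z_2/Z_0$. The point $o=[0:0:1]$ lies on all the lines $z={\rm const}$ and on the line at infinity. A {\it holomorphic disc} is the image of a nonconstant holomorphic map of the unit disc $\D$. Let $\T=\partial\D$, and for $f\in C(\T)$ let
$$\gamma_f=\{(z,f(z))\ |\ z\in\T\}\subset\PP^2 .$$
Let $E_N(f)$ be the uniform distance on $\T$ from $f$ to the Laurent polynomials $\sum_{|k|\leqslant N}c_kz^k$. For a sequence $\lambda=(\lambda_N)$ of nonnegative numbers, $B_\lambda$ denotes the Banach space of continuous functions with finite norm
$$\max_\T|f|+\sup_N e^{\lambda_N}E_N(f).$$

\begin{Theorem}\label{main}
The alternative
\begin{center}
either $\widehat\gamma_f=\gamma_f$, or $\widehat\gamma_f$ contains a holomorphic disc
\end{center}
holds for all $f\in B_\lambda$ if and only if\, $\limsup_{N\to\infty}\lambda_N/N>0$.
\end{Theorem}

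Both directions are proved in a stronger form.

\begin{Theorem}\label{neg}
Let $\mathfrak B$ be a Banach space that is continuously embedded in $C(\T)$ and contains all real analytic functions. There exists $f\in\mathfrak B$ such that
\smallskip

\noindent{\bf i.}\,\,\,$\gamma_f$ is stable;
\smallskip

\noindent{\bf ii.}\,\,\,$\widehat\gamma_f$ is compact and differs from both $\gamma_f$ and $\PP^2$;
\smallskip

\noindent{\bf iii.}\,\,\,$\widehat\gamma_f$ contains no holomorphic disc.
\end{Theorem}

\begin{Theorem}\label{pos}
Let $f\in C(\T)$ satisfy Bernstein's condition $\liminf_N E_N(f)^{1/N}<1$, and let $\widehat\gamma_f\ne\gamma_f$. Then there are an open set $\Omega\subset\C\setminus\T$ and a continuous function $W$ on $\Omega\cup\T$ such that $W$ is holomorphic in $\Omega$, $W=f$ on $\T$, and the graph of $W$ lies in $\widehat\gamma_f$. The points of $\T$ that can be approached along a radial segment in $\Omega$ form a set of positive length.
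\end{Theorem}

If $\lambda_N/N\to0$, then $B_\lambda$ contains all real analytic functions and Theorem \ref{neg} applies to it. Otherwise every $f\in B_\lambda$ satisfies Bernstein's condition. So Theorem \ref{main} follows from the other two.
\smallskip

\noindent$\bullet$\,\,\,Consider a Denjoy--Carleman class, defined by the bounds $|\partial_\theta^k f(e^{i\theta})|\leqslant CA^kM_k$, where $M_0=1$ and $M_k/k!$ is logarithmically convex. It differs from the analytic class exactly when $(M_k/k!)^{1/k}\to\infty$. In that case Theorem \ref{neg} applies to the norm $\sup_k M_k^{-1}\max|\partial^k_\theta f|$. The resulting curve is smooth and simple, and it is pluripolar by {\bf ii}. For $M_k=k!\log^k(k+e)$ it is quasi-analytic. Thus {\it the theorem of Harvey, Lawson and Wermer holds in no Denjoy--Carleman class but the analytic one.} Placing the curve in a plane gives the same conclusion in every $\PP^n$, $n\geqslant2$.

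Two things are not claimed. Theorem \ref{pos} finds a Riemann surface in the hull, but does not say that it exhausts the hull. Also, the conjecture of \cite{HL2} that real analytic curves are automatically stable is not addressed here.

\subsubsection*{2.\,\,Necessity}

This section proves Theorem \ref{neg}. The curve will be a limit of real analytic graphs lying on algebraic curves of degrees $8,16,32,\dots$ A polynomial in $(z,w)$ of degree at most $d$ is identified with a form of degree $d$.
\smallskip

\noindent$\bullet$\,\,\,We start with a pattern that tells the graph which sheet to follow. For $j\geqslant0$ put
$$D_j=8\cdot2^j,\qquad n_j=8\cdot4^j .$$
The roots of unity of order $n_j$ are called the {\it vertices of generation $j$}. They cut $\T$ into closed arcs $I_{j,0},\dots,I_{j,n_j-1}$, listed counterclockwise from $1$. Give $I_{0,k}$ the label $k$. If $I_{j+1,k}$ lies in an arc of generation $j$ with label $a$, give it the label $(a,(-1)^k)$. There are $D_j$ labels of generation $j$. The union $T_a$ of the arcs with label $a$ consists of $2^j$ arcs.

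The sets $T_a$ are short, but their capacities are bounded below. Indeed, let $\nu$ be the normalized length on $T_a$. Every arc of generation $i$ has $\nu$-measure at most $2^{-i}$, both for $i\leqslant j$ and for $i>j$. Hence a disc of radius $r$ has $\nu$-measure at most $C\sqrt r$ with an absolute $C$. Therefore the potential $p(z)=\int\log|z-\zeta|\,d\nu(\zeta)$ obeys
$$-\kappa\leqslant p(z)\leqslant\log(1+|z|)$$
with an absolute constant $\kappa>0$. Suppose that $u$ is subharmonic in $\C$, that $u\leqslant0$ on $T_a$, and that $u\leqslant b\log^+|z|+O(1)$ with $b>0$. The maximum principle, applied to $u-b(p+\kappa)$ outside $T_a$, gives
\begin{equation}\label{BW}
u(z)\leqslant b\,\big(\log(1+|z|)+\kappa\big),\qquad z\in\C .
\end{equation}
We fix the number $L=2(\kappa+2\log2)$.
\smallskip

\noindent$\bullet$\,\,\,The branch points will be kept in a small exceptional set. By a {\it weight} we mean a function
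$$g(z)=-\tfrac12\log^+|z|+\sum_i\alpha_i\log\frac{|z-c_i|}{(1+|c_i|)\max(1,|z|)},$$
where the sum is finite, $\alpha_i>0$ and $\sum\alpha_i<1/2$. The points $c_i\in\C$ are its {\it centres}. The set $G_g=\{z\in\C\ |\ g(z)\geqslant-L\}$ is compact and contains no centre. Any finite set of points can be added to the centres, with small coefficients. This decreases $g$ and shrinks $G_g$. Note that $g\leqslant0$, that $h=g+\log^+|z|$ is subharmonic in $\C$, and that the mean value of $h$ on $\T$ is at least $-\log2$.

A {\it configuration of generation $j$} is a triple $(P,\varphi,g)$ with the following properties:
\smallskip

\noindent{\bf a.}\,\,\,$P$ is a polynomial of degree $D_j$ that defines a smooth projective curve $\mathcal C$ with $o\notin\mathcal C$;
\smallskip

\noindent{\bf b.}\,\,\,$\varphi$ is real analytic on $\T$, and $P=0$, $\partial_wP\ne0$ on $\gamma_\varphi$;
\smallskip

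\noindent{\bf c.}\,\,\,$g$ is a weight. Near $G_g$ the roots of $P(z,\cdot)$ are distinct and are given by holomorphic functions $w_a(z)$, indexed by the labels of generation $j$. Moreover, $\varphi=w_a$ on $T_a\cap G_g$.
\smallskip

The next lemma places $\mathcal C$ in the spectrum of the algebra of $\gamma_\varphi$. Its constant does not depend on the generation.

\begin{Lemma}\label{est}
For any configuration and any polynomial $F$ of degree at most $d$,
$$|F(z,w)|\leqslant\big(e^L\max(1,|z|)\big)^d\max_{\gamma_\varphi}|F|,\qquad(z,w)\in\mathcal C\cap\C^2 .$$
\end{Lemma}

\begin{proof}
We may assume that $d\geqslant1$ and $|F|\leqslant1$ on $\gamma_\varphi$. Put
$$U(z)=\frac1d\max_{P(z,w)=0}\log|F(z,w)|,\qquad S=\sup_\C\,\big(U-\log^+|z|\big).$$
Since $o\notin\mathcal C$, the roots are $O(1+|z|)$. So $U$ is subharmonic in $\C$ and $S<\infty$. We must show that $S\leqslant L$, and may assume that $S>0$. Let $b=1+S/L$. On the set $\{g\leqslant-L\}$ one has
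\begin{equation}\label{exc}
U+\frac SL\,h\leqslant S+\log^+|z|+\frac SL\big(\log^+|z|-L\big)=b\log^+|z| .
\end{equation}
For a label $a$, define
$$u_a(z)=\max\Big(\frac1d\log|F(z,w_a(z))|+\frac SL\,h(z),\ \ b\log^+|z|\Big)$$
on the open set $\{g>-L\}$, and $u_a=b\log^+|z|$ elsewhere. Inequality (\ref{exc}) holds on the boundary of that open set, so $u_a$ is subharmonic in $\C$. By {\bf c} and $g\leqslant0$, we have $u_a\leqslant0$ on $T_a$. Hence $u_a$ satisfies (\ref{BW}). Taking the maximum over $a$ and using (\ref{exc}) once more, we get
$$U+\frac SL\,h\leqslant b\,\big(\log(1+|z|)+\kappa\big)\qquad\text{in }\C .$$
So the mean value $\overline U$ of $U$ on $\T$ is at most $b(\log2+\kappa)+(S/L)\log2$.

On the other hand, the Riesz measure $\mu$ of $U$ has mass at most one, and
$$U(z)=\overline U+\int\big(\log|z-\zeta|-\log^+|\zeta|\big)\,d\mu(\zeta)\leqslant\overline U+\log(1+|z|).$$
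Thus $S\leqslant\overline U+\log2\leqslant b(\kappa+2\log2)=L/2+S/2$, that is, $S\leqslant L$.
\end{proof}

\noindent$\bullet$\,\,\,When a node is smoothed, a path through it turns from one branch onto the other. We need this fact in the following form.

\begin{Lemma}\label{node}
Let $\sigma$ be holomorphic near $z_0\in\T$, with a simple zero at $z_0$. Let $H(z,t)$ be holomorphic and nonzero near $(z_0,0)$. Let $\eps\to0$ along any ray but one. Then, on a fixed arc of $\T$ around $z_0$, the equation
$$t^2=\sigma(z)^2-\eps H(z,t)$$
has a real analytic solution $t(z)$ consisting of simple roots. It tends uniformly to $-\sigma$ before $z_0$ and to $\sigma$ after $z_0$.
\end{Lemma}

\begin{proof}
Write $z=z_0e^{ix}$ and $\sigma=x\,u(x)$, where $u(0)\ne0$. Exclude the ray on which $\eps H(z_0,0)/u(0)^2$ is positive. For small real $x$ and small $t$, the number $-\eps H/u^2$ stays in a closed sector that meets the negative semiaxis only at $0$. Hence $x^2-\eps H/u^2$ avoids that semiaxis and has modulus at least $c|\eps|$. Consider the equation
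$$t=u(x)\sqrt{x^2-\eps H(z,t)/u(x)^2}$$
with the principal root. Its right side has $t$-derivative $O(|\eps|^{1/2})$. By the contraction principle there is a unique small solution. It is a simple root, is real analytic in $x$, and tends uniformly to $u(x)|x|$.
\end{proof}

\noindent$\bullet$\,\,\,Now we construct a configuration of generation $0$. For $a\in\mathbb Z/8$ let $\zeta_a=e^{2\pi ia/8}$ and
$$\ell_a(z)=z^2-(z-\zeta_a)(z-\zeta_{a+1}).$$
These are linear functions with distinct slopes. Putting $\theta_a=(2a+1)\pi/8$, we have for $z=e^{i\theta}$
$$z^2-\ell_a(z)=2z\,e^{i\theta_a}\big(\cos(\theta-\theta_a)-\cos\tfrac\pi8\big).$$
Suppose that $\ell_a(z)=\ell_b(z)$ with $a\ne b$ and $z\in\T$. The case $b=a+4$ would give $\cos\frac\pi8=0$. In all other cases $e^{i\theta_a}$ and $e^{i\theta_b}$ are independent over $\mathbb R$, so both brackets vanish. Thus the only intersections over $\T$ are those of $\ell_{a-1}$ and $\ell_a$ over $\zeta_a$.

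Take $P=\prod_a(w-\ell_a(z))-\eps$. Near the intersection over $\zeta_a$, the substitution $w=\frac12(\ell_{a-1}+\ell_a)+t$ brings $P=0$ to the form of Lemma \ref{node}, with $\sigma=\frac12(\ell_a-\ell_{a-1})$. Away from the vertices, the implicit function theorem gives a unique root near $\ell_a$. For small $\eps$ on a suitable ray, these local roots join into a function $\varphi$ that satisfies {\bf b} and is close to $\ell_a$ on $I_{0,a}$.

Let $g$ be a weight whose centres are the $z$-coordinates of all intersection points of the lines. On the compact set $G_g$ the $\ell_a$ are distinct, so {\bf c} holds for small $\eps$. The base points of the pencil of curves $P=0$ lie at infinity and are smooth points of each curve. By Bertini's theorem, {\bf a} holds for all but finitely many $\eps$.
\smallskip

\noindent$\bullet$\,\,\,The passage to the next generation doubles every sheet.

\begin{Lemma}\label{step}
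Let $(P,\varphi,g)$ be a configuration of generation $j$, and let $V\subset\C$ be an open disc. There are a polynomial $Q$ of degree at most $2D_j$ and a weight $\tilde g$ such that the following holds for all small $\delta>0$.
\begin{enumerate}
\item There is a configuration $(P^2-\delta^2Q,\varphi_\delta,\tilde g)$ of generation $j+1$, and $\varphi_\delta\to\varphi$ uniformly in a fixed complex neighbourhood of $\T$ as $\delta\to0$.
\item The curve $P^2=\delta^2Q$ contains no graph of a holomorphic function on $V$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $D=D_j$ and $n=n_{j+1}$, so that $n=D^2/2$. Add the vertices of generation $j+1$ to the centres of $g$. Choose disjoint arcs $J_0,\dots,J_{n-1}$ around these vertices that miss the new set $G_g$. Choose also a disc $V'\subset V\setminus\T$ over which $\mathcal C$ splits into $D$ disjoint holomorphic graphs.
\smallskip

{\it The choice of the nodes.} We claim that there is a form $s$ of degree $D$ whose restriction to $\mathcal C$ has
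\begin{itemize}
\item[--] exactly $n$ zeros on $\gamma_\varphi$, all simple, one over each $J_k$;
\item[--] a zero on each of the $D$ graphs over $V'$;
\item[--] no zero at infinity.
\end{itemize}
The forms of degree $D$ embed $\mathcal C$ as an irreducible nondegenerate curve in $\PP^N$, where $N=(D^2+3D)/2-1$. The number of zeros to be prescribed is
$$m=n+D=D^2/2+D\leqslant N-1 .$$
We use the general position theorem \cite[Ch.\,III, \S1]{ACGH}: {\it a general hyperplane meets such a curve transversally, and any $N$ of the intersection points are linearly independent.} Call these hyperplanes good.

The pairs formed by an independent $m$-tuple of points of $\mathcal C$ and a hyperplane through it make up a projective bundle. The pairs with a good hyperplane form a nonempty Zariski open subset. So the $m$-tuples lying on a good hyperplane contain a nonempty Zariski open subset of $\mathcal C^m$. Such a subset meets every product of infinite subsets of $\mathcal C$. Hence we can choose one of these tuples with one point on $\gamma_\varphi$ over each $J_k$ and one point on each graph over $V'$.

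Consider the linear space of forms vanishing at the chosen points. The good hyperplane is transversal to $\mathcal C$ at each of them, so a multiple zero there is a proper linear condition. Since $m+1\leqslant N$, vanishing at any further point of $\mathcal C$ is also a proper complex linear condition. As this point runs over the real curve $\gamma_\varphi$ and the finite set $\mathcal C\cap\{Z_0=0\}$, these conditions exclude only a set of measure zero. The claim follows.
\smallskip

{\it The choice of $Q$.} Add the $z$-coordinates of all zeros of $s$ on $\mathcal C$ to the centres, and call the resulting weight $\tilde g$. Put $Q=s^2-\eps$, where $\eps$ is small and lies on a ray admitted by Lemma \ref{node} at all $n$ zeros of $\sigma(z)=s(z,\varphi(z))$ on $\T$. We also require that $\pm\sqrt\eps$ are not critical values of $s$ on $\mathcal C\cap\C^2$. Then all zeros of $Q$ on $\mathcal C$ are finite and simple. By Rouch\'e's theorem, each graph over $V'$ carries one of them.

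The function $s(z,w_a(z))$ has no zeros on $G_{\tilde g}$. So, for small $\eps$, near the graph of each $w_a$ over $G_{\tilde g}$ the polynomial $Q$ has the two nonvanishing square roots
$$t_\pm=\pm\,s\sqrt{1-\eps/s^2}\,.$$
By Lemma \ref{node} with $H=1$, a square root of $Q$ continued along $\gamma_\varphi$ passes from one of these signs to the other over each $J_k$, and nowhere else. Since $n$ is even, $Q$ has a nonvanishing holomorphic square root $t_0$ near the whole of $\gamma_\varphi$. We can normalize it so that $t_0=t_{(-1)^k}$ on $\gamma_\varphi$ over $I_{j+1,k}\cap G_{\tilde g}$. From now on $\eps$ is fixed.
\smallskip

{\it The new configuration.} Apply the implicit function theorem to the equations $P=\delta t_\pm$ near the graphs of the $w_a$, and to $P=\delta t_0$ near $\gamma_\varphi$. For small $\delta$ we obtain holomorphic roots
$$w_{(a,\pm1)}=w_a+O(\delta)\ \ \text{near }G_{\tilde g},\qquad\varphi_\delta=\varphi+O(\delta)\ \ \text{near }\T$$
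of $P^2-\delta^2Q$, in neighbourhoods independent of $\delta$. Since $t_\pm$ and $t_0$ do not vanish, the $2D$ roots $w_{(a,\pm1)}$ are distinct and the root $\varphi_\delta$ is simple. By local uniqueness, $\varphi_\delta=w_{(a,(-1)^k)}$ on $I_{j+1,k}\cap G_{\tilde g}$ whenever $I_{j+1,k}\subset T_a$. This gives {\bf b} and {\bf c}.

At the base points $P=Q=0$ of the pencil one has $d(P^2-\delta^2Q)=-\delta^2dQ\ne0$. By Bertini's theorem the curve $P^2=\delta^2Q$ is smooth for all but finitely many $\delta$. It misses $o$ when $\delta$ is small. This gives {\bf a} and proves the first assertion.
\smallskip

{\it Absence of graphs.} Suppose that, for a sequence $\delta\to0$, the curve contains the graph of a holomorphic function $\psi_\delta$ on $V$. These functions are uniformly bounded. A subsequence converges to a function $\psi$ whose graph lies in $\mathcal C$. Over $V'$ it is one of our $D$ graphs, so $Q(z,\psi(z))$ has a simple zero. Along a small circle around this zero its winding number is $1$. But it is the uniform limit of the squares
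$$Q(z,\psi_\delta(z))=\big(P(z,\psi_\delta(z))/\delta\big)^2,$$
whose winding numbers are even. This is a contradiction.
\end{proof}

\noindent$\bullet$\,\,\,Let $V_0,V_1,\dots$ be open discs that form a base of the topology of $\C$. We define inductively configurations $(P_j,f_j,g_j)$ of generation $j$, with curves $\mathcal C_j$, and compact sets
$$X_j=\{y\in\PP^2\ |\ \|P_j(y)\|\leqslant\eta_j\}.$$
The configuration of generation $0$ was constructed above. Once $P_j$ is known, choose $\eta_j>0$ so small that $X_j$ misses $o$ and lies in the $2^{-j}$-neighbourhood of $\mathcal C_j$. For $j\geqslant1$ we require in addition that $X_j$ contains no holomorphic graph over $V_{j-1}$, that $X_j\subset X_{j-1}$, and that
\begin{equation}\label{eta}
\eta_j\leqslant e^{-jD_j}\inf\{\|P_j(y)\|\ |\ y\notin X_{j-1}\}.
\end{equation}
Then apply Lemma \ref{step} with $V=V_j$, taking $\delta$ so small that
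\begin{equation}\label{next}
\mathcal C_{j+1}\subset{\rm int}\,X_j,\qquad\|f_{j+1}-f_j\|_{\mathfrak B}\leqslant2^{-j}.
\end{equation}

All these choices are possible. Graphs in $X_0$ over a disc are uniformly bounded, because $o\notin X_0$. If $X_j$ contained a graph over $V_{j-1}$ for arbitrarily small $\eta_j$, then by Montel's theorem so would $\mathcal C_j$, contrary to Lemma \ref{step}. The inclusion $X_j\subset X_{j-1}$ and the positivity of the infimum in (\ref{eta}) come from (\ref{next}) at the previous step. Finally, by the closed graph theorem, the bounded holomorphic functions on an annulus around $\T$ embed continuously in $\mathfrak B$. So $\varphi_\delta\to\varphi$ in $\mathfrak B$.

Put $f=\lim f_j\in\mathfrak B$ and $X=\bigcap_jX_j$. Since $\gamma_{f_i}\subset X_j$ for $i\geqslant j$, we have $\gamma_f\subset X$.
\smallskip

\noindent$\bullet$\,\,\,Let us show that $\widehat\gamma_f=X$. A point $y\in X$ is the limit of points $y_j\in\mathcal C_j$. Let $R=\sup_j\max_\T(2+|f_j|^2)^{1/2}$. By Lemma \ref{est}, extended by continuity to the points at infinity,
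$$\|F(y_j)\|\leqslant(e^LR)^d\max_{\gamma_{f_j}}\|F\|$$
for every form $F$ of degree $d$. Letting $j\to\infty$, we get (\ref{hull}) for $K=\gamma_f$, with the same constant $e^LR$ at all points of $X$.

If $y\notin X$, then $y\notin X_{j-1}$ for all large $j$. By (\ref{eta}),
$$\|P_j(y)\|\geqslant e^{jD_j}\eta_j\geqslant e^{jD_j}\max_{\gamma_f}\|P_j\|,$$
and $\|P_j(y)\|>0$. So no constant works in (\ref{hull}). Hence $\widehat\gamma_f=X$, and {\bf i} holds.

Every $X_j$ meets the line $z=0$. So does $X$, whereas $\gamma_f$ does not. Also $o\notin X$. This proves {\bf ii}.

Suppose that $X$ contains a holomorphic disc. If its projection from $o$ is nonconstant, then $X$ contains a holomorphic graph over some $V_j$. This contradicts the choice of $X_{j+1}$. Otherwise $X$ contains a closed round disc $\Delta$ of a line through $o$. By the Bernstein--Walsh inequality on that line, $\|F(o)\|\leqslant C^d\max_\Delta\|F\|$ for all forms $F$ of degree $d$. Together with {\bf i}, this gives $o\in\widehat\gamma_f=X$, again a contradiction. So {\bf iii} holds.
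\smallskip

{\it This completes the proof of Theorem \ref{neg}, and with it the necessity part of Theorem \ref{main}.}

\subsubsection*{3.\,\,Sufficiency}

We turn to Theorem \ref{pos} and write $\gamma=\gamma_f$. By assumption, there are $c>0$, integers $N_k\to\infty$ and Laurent polynomials $p_k$ of degree at most $N_k$ such that
\begin{equation}\label{bern}
|f-p_k|\leqslant e^{-cN_k}\qquad\text{on }\T .
\end{equation}
We realize the hull as a Gelfand spectrum, count its large characters, and deduce analytic structure from the count.
\smallskip

\noindent$\bullet$\,\,\,For a compact set $\Gamma\subset\C^3$, let $\mathfrak A$ be the closure of the polynomials in $C(\Gamma)$. The characters of $\mathfrak A$ are the evaluations at the points of the polynomial hull $Y$ of $\Gamma$. We shall use two classical facts.
\smallskip

\noindent{\it Rossi's local maximum principle} \cite[\S2.1]{Stout}. If $\mathcal N\subset Y\setminus\Gamma$ is compact and $\Phi$ is holomorphic near $\mathcal N$, then $\max_{\mathcal N}|\Phi|$ is attained on the boundary of $\mathcal N$ relative to $Y$.
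\smallskip

\noindent{\it Circles avoid thin sets} \cite[\S5.4]{Ran}. If $\rho$ is subharmonic near $z_0\in\C$ and $\rho(z_0)>-t$, then $\rho\geqslant-t$ on arbitrarily small circles centred at $z_0$.
\smallskip

We take
$$\Gamma=\{\tau\cdot(1,z,f(z))\ |\ |\tau|=|z|=1\}.$$
By the maximum principle, $Y$ is invariant under multiplication by scalars of modulus at most one. As observed in \cite{HL1}, $\widehat\gamma$ is the image of $Y\setminus\{0\}$ in $\PP^2$. Indeed, a point of $Y\setminus\{0\}$ clearly gives (\ref{hull}). Conversely, over $y\in\widehat\gamma$ there is $Z\ne0$ with $|F(Z)|\leqslant2^{-d}\max_\Gamma|F|$ for all forms of degree $d$. The homogeneous components of any polynomial $F$ are bounded on $\Gamma$ by $\max_\Gamma|F|$. Hence $|F(Z)|\leqslant2\max_\Gamma|F|$, and passing to powers of $F$ removes the factor $2$.

We measure the size of a character $Z\in Y$ by $m(Z)=\max(|Z_0|,|Z_1|)\leqslant1$. For $z\in\PP^1$ let
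$$\rho(z)=\log\max\{m(Z)\ |\ Z\in Y,\ (Z_0,Z_1)\text{ lies on the line }z\}\in[-\infty,0].$$
This function is upper semicontinuous, since $Y$ is compact.
\smallskip

\noindent$\bullet$\,\,\,The function $\rho$ is subharmonic, or identically $-\infty$, on each component of $\PP^1\setminus\T$. Exchanging $Z_0$ and $Z_1$ if necessary, we consider $\D$, where $m(Z)=|Z_0|$. Let $B\subset\D$ be a closed disc and $q$ a polynomial with $\rho\leqslant\Re q$ on $\partial B$. For $\eta>0$ the compact set
$$\mathcal N=\{Z\in Y\ |\ |Z_0|\geqslant\eta,\ Z_1/Z_0\in B\}$$
misses $\Gamma$. On its boundary in $Y$, either $|Z_0|=\eta$ or $Z_1/Z_0\in\partial B$. By Rossi's principle,
$$|Z_0\,e^{-q(Z_1/Z_0)}|\leqslant\max\big(1,\ \eta\max_Be^{-\Re q}\big)\qquad\text{on }\mathcal N .$$
Letting $\eta\to0$, we get $\rho\leqslant\Re q$ in $B$, which proves the assertion.
\smallskip

\noindent$\bullet$\,\,\,Now we count the characters. Put $\beta=c/4$ and $A=\{z\ |\ |\log|z||<\beta\}$. The polynomial $z^{N_k}(w-p_k(z))$ has degree at most $2N_k$. By (\ref{bern}), the corresponding form of degree $2N_k$ is bounded by $e^{-cN_k}$ on $\Gamma$, and hence on $Y$.

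Let $Z\in Y$ lie over $(z,w)$, where $z\in A$ and $m(Z)>e^{-\beta}$. Since $|Z_0|=m(Z)/\max(1,|z|)$, we obtain
\begin{equation}\label{count}
|w-p_k(z)|\leqslant\exp\big(N_k(-c+2\beta+|\log|z||)\big)\leqslant e^{-\beta N_k}.
\end{equation}
Thus $w=\lim p_k(z)$. So, {\it over each $z\in A$, the characters of size greater than $e^{-\beta}$ represent at most one point of $\widehat\gamma$.} For $z\in\T$ this point is $(z,f(z))$.

Define
$$\Omega=\{z\in A\setminus\T\ |\ \rho(z)>-\beta\},\qquad W=\lim_{k\to\infty}p_k\quad\text{on }\Omega\cup\T .$$
The convergence is uniform by (\ref{bern}) and (\ref{count}). Hence $W$ is continuous on $\Omega\cup\T$ and equals $f$ on $\T$. Its graph lies in $\widehat\gamma$.
\smallskip

\noindent$\bullet$\,\,\,Let us show that $\Omega$ is open and $W$ is holomorphic in it. Take $z_0\in\Omega$ and $t<\beta$ with $\rho(z_0)>-t$. There is a closed disc $B\subset A\setminus\T$ centred at $z_0$ such that $\rho\geqslant-t$ on $\partial B$. Then $\partial B\subset\Omega$, so the $p_k$ converge uniformly on $\partial B$. Hence they converge uniformly on $B$, to a function $\widetilde W$ that is holomorphic inside $B$. Put
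$$Z(z)=e^{-t}\,(1,z,\widetilde W(z))\ \ \text{if }|z_0|<1,\qquad Z(z)=e^{-t}z^{-1}(1,z,\widetilde W(z))\ \ \text{if }|z_0|>1 .$$
For $z\in\partial B$ this point belongs to $Y$. Since $Y$ is polynomially convex, the same is true for all $z\in B$. Therefore $\rho\geqslant-t$ on $B$. So $B\subset\Omega$, and $W=\widetilde W$ on $B$.
\smallskip

\noindent$\bullet$\,\,\,It remains to prove that $\Omega$ is large. Here we use the assumption $\widehat\gamma\ne\gamma$. We claim that the supremum of $\rho$ over $\PP^1\setminus\T$ is zero.

Suppose that $\rho\leqslant-a$ there, with $0<a<\beta$. By the count over $\T$, every $Z\in Y$ with $m(Z)>e^{-a}$ then lies over $\gamma$. So, for $b=e^{-a/2}$, we have $Y\cap\{m=b\}\subset b\,\Gamma$. The compact set $\mathcal N=Y\cap\{m\leqslant b\}$ misses $\Gamma$, and its boundary in $Y$ lies in $b\,\Gamma$. By Rossi's principle, $\mathcal N$ is contained in the polynomial hull of $b\,\Gamma$, which is $b\,Y$.

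Take $y\in\widehat\gamma\setminus\gamma$, and let $Z\in Y$ be a point over $y$ with the largest Euclidean norm. Then $m(Z)\leqslant e^{-a}$, so $Z\in\mathcal N$ and $Z/b\in Y$. This contradicts the choice of $Z$ and proves the claim.

Thus $\sup\rho=0$ on one of the two components of $\PP^1\setminus\T$. By Littlewood's theorem \cite{Lit}, a subharmonic function in a disc that is bounded above and not identically $-\infty$ has radial limits almost everywhere. By Fatou's lemma, $\rho$ is majorized by the Poisson integral of these limits. Hence they exceed $-\beta$ on a subset of $\T$ of positive length. Each point of this subset is the end of a radial segment lying in $\Omega$.
\smallskip

{\it This gives Theorem \ref{pos} and the sufficiency part of Theorem \ref{main}.}

\begin{thebibliography}{99}

\bibitem{ACGH} E.Arbarello, M.Cornalba, P.A.Griffiths, J.Harris. {\it Geometry of Algebraic Curves, Vol. I}. Springer, 1985.

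\bibitem{AW} B.Aupetit, J.Wermer. Capacity and uniform algebras. {\it J. Funct. Anal.} 28 (1978), 386--400.

\bibitem{BK} M.I.Belishev, D.V.Korikov. On characterization of Dirichlet-to-Neumann map of Riemannian surface with boundary. arXiv:2103.03944.

\bibitem{CLP} D.Coman, N.Levenberg, E.A.Poletsky. Quasianalyticity and pluripolarity. {\it J. Amer. Math. Soc.} 18 (2005), 239--252.

\bibitem{DF} K.Diederich, J.E.Forn{\ae}ss. A smooth curve in $\C^2$ which is not a pluripolar set. {\it Duke Math. J.} 49 (1982), 931--936.

\bibitem{EJ} T.Edlund, B.J\"oricke. The pluripolar hull of a graph and fine analytic continuation. {\it Ark. Mat.} 44 (2006), 39--60.

\bibitem{HL1} F.R.Harvey, H.B.Lawson. Projective hulls and the projective Gelfand transform. {\it Asian J. Math.} 10 (2006); arXiv:math/0510286.

\bibitem{HL2} F.R.Harvey, H.B.Lawson. Projective linking and boundaries of positive holomorphic chains in projective manifolds, Part I. arXiv:math/0512379.

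\bibitem{HLW} F.R.Harvey, H.B.Lawson, J.Wermer. The projective hull of certain curves in $\C^2$. arXiv:math/0611482.

\bibitem{LW} H.B.Lawson, J.Wermer. Analytic disks and the projective hull. arXiv:0806.4776.

\bibitem{Lev} N.Levenberg. On an example of Wermer. {\it Ark. Mat.} 26 (1988), 155--163.

\bibitem{Lit} J.E.Littlewood. On functions subharmonic in a circle, II. {\it Proc. London Math. Soc.} (2) 28 (1928), 383--394.

\bibitem{Ran} T.Ransford. {\it Potential Theory in the Complex Plane}. Cambridge University Press, 1995.

\bibitem{Sto} G.Stolzenberg. Uniform approximation on smooth curves. {\it Acta Math.} 115 (1966), 185--198.

\bibitem{Stout} E.L.Stout. {\it Polynomial Convexity}. Birkh\"auser, 2007.

\bibitem{W1} J.Wermer. The hull of a curve in $\C^n$. {\it Ann. of Math.} 68 (1958), 550--561.

\bibitem{W2} J.Wermer. Polynomially convex hulls and analyticity. {\it Ark. Mat.} 20 (1982), 129--135.

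\end{thebibliography}

\end{document}
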